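\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title{A short proof of the tree-width dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lozin and Razgon showed that forbidding a finite set of induced subgraphs bounds the tree-width exactly when
this set contains a complete graph, a complete bipartite graph, a tripod and the line graph of a tripod.
We give a short proof, in which the only external result needed to bound the tree-width is Ramsey's Theorem.
\end{abstract}

\section{Introduction}

Every set $F$ of graphs defines a {\it hereditary class}, which consists of the graphs having no induced subgraph in $F$.
When $F$ is finite, one can tell from $F$ whether this class has bounded tree-width. By the dichotomy of
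Lozin and Razgon \cite{LR}, it does if and only if $F$ meets each of four classes: complete graphs, complete bipartite graphs,
{\it tripods} (forests with at most three leaves in each component) and line graphs of tripods.

The difficult part is to bound the tree-width. Following a strategy of Wei{\ss}auer \cite{absence}, the proof in \cite{LR}
first excludes large highly connected sets, called blocks, by means of a theorem on short subdivisions of complete graphs.
It then applies a structure theorem for graphs without blocks \cite{block}, shows that the torsos of the resulting decomposition
inherit the forbidden subgraphs, and treats the torsos with a theorem on graphs of bounded degree \cite{degree}.
The latter, in turn, depends on a theorem about graphs without long induced cycles \cite{chordality}.

The dichotomy also follows from later and stronger results. Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl \cite{AACHS}
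extend the method of \cite{LR} to forests of subdivided stars. They again use the decomposition of graphs without blocks,
now together with Korhonen's induced grid theorem for bounded degree \cite{Korhonen}.
Hajebi and Spirkl \cite{HS} show, by a considerably longer argument, that the tree-independence number is bounded
even if no complete graph is forbidden. For path-width, see Hickingbotham \cite{Hick}.

The proof in the present paper needs no structure theorem, no torsos, no result on bounded degree, and neither Menger's Theorem nor
the grid theorem. It rests on one observation. Call a long induced path a {\it leg} of a connected set $C$
if it is attached to $C$ by one end only. Three legs that do not touch each other give a large tripod or the line graph of one.
Therefore, if large bicliques are also excluded, a bounded number of vertices meet all legs of $C$, however large $C$ is.

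We use this observation twice. In a graph of large tree-width, the deletion of any small set leaves a distinguished big component.
Taking for $C$ a single vertex, we show that only a few vertices cannot be cut off from the big component by a small set.
Taking for $C$ a suitable big component, we then reach a contradiction.
The first step parallels the bound on blocks in \cite{LR}, but we prove it with the argument of
Galvin, Rival and Sands \cite{GRS} for finding long induced paths. The second step replaces
the results of \cite{block,degree,chordality} and is, to our knowledge, new.

Section~\ref{sec:pre} contains the terminology and two known facts, one of which is the `only if' part of the dichotomy.
We include proofs of both. Section~\ref{sec:main} proves the `if' part, and Section~\ref{sec:discussion} offers some remarks.

\section{Preliminaries}
\label{sec:pre}

Graphs are finite and simple. We write $G[A]$ for the subgraph of $G$ induced by $A$, and $G-A$ for the graph obtained by deleting $A$.
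Paths and components are often identified with their vertex sets. A non-empty set $A$ is {\it connected} if $G[A]$ is connected.
Two sets are {\it anticomplete} if they are disjoint and no edge joins them.
A graph is {\it $H$-free} if none of its induced subgraphs is isomorphic to $H$, whereas a {\it $K_{p,p}$-subgraph} need not be induced.
One part of a complete bipartite graph may be empty, so edgeless graphs are complete bipartite.

We use Ramsey's Theorem \cite{Ramsey} in the following form. For all $d,r,m$ there is an $n$ such that, whenever the $d$-subsets of an
$n$-set are colored with $r$ colors, some $m$-subset has all its $d$-subsets of one color.

\subsection{Tree decomposition}

A {\it tree decomposition} of $G$ assigns a {\it bag} of vertices of $G$ to each node of a tree, so that every edge lies in a bag and
the nodes whose bags contain any given vertex form a non-empty subtree. Its {\it width} is one less than the maximum size of a bag, and the
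{\it tree-width} of $G$ is the least width of such a decomposition.
The next lemma is a standard fact going back to Robertson and Seymour (see \cite{Reed}).

\begin{lemma}\label{lem:big}
If the tree-width of $G$ exceeds $3N$, then $G$ has a set $W$ of $2N+1$ vertices such that, for every set $X$ of at most $N$ vertices,
some component of $G-X$ contains more than $N$ vertices of $W$.
\end{lemma}

\begin{proof}
Suppose there is no such set. We show by induction on $|A|$ that, for all $W\subseteq A\subseteq V(G)$ with $|W|\le 2N+1$,
the graph $G[A]$ has a tree decomposition of width at most $3N$ with $W$ inside a bag. For $A=V(G)$ this is a contradiction.

If $|A|\le 3N+1$, one bag suffices. Otherwise, enlarge $W$ within $A$ to size $2N+1$. By assumption, there is a set $X\subseteq A$ with $|X|\le N$ such that
each component $D$ of $G[A]-X$ has at most $N$ vertices of $W$. The set $D\cup X$ misses a vertex of $W$, so by induction
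$G[D\cup X]$ has a decomposition of width at most $3N$ with $(W\cap D)\cup X$ inside a bag. Join these bags, one for each $D$, to a new bag $W\cup X$.
\end{proof}

Given such a set $W$, the component in the lemma is unique. We call it the {\it big component} and denote it by $B(X)$.
A connected set that avoids $X$ and contains more than $N$ vertices of $W$ lies in $B(X)$. Hence, for $|X|,|Y|\le N$,
\begin{equation}\label{eq:mono}
B(Y)\subseteq B(X)\ \mbox{ whenever } B(Y)\cap X=\emptyset, \mbox{ and in particular whenever } X\subseteq Y.
\end{equation}

\subsection{Critical classes for bounded tree-width}

Let $S_p$ be the tree formed by three paths with $p$ edges each and one common end, and let $T_p$ be its line graph.
Thus $T_p$ consists of three disjoint paths with $p$ vertices each and a triangle on one end of each path.
Writing $pH$ for the disjoint union of $p$ copies of $H$, we note that for all large $p$ a given tripod is an induced subgraph of $pS_p$, and
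its line graph is an induced subgraph of $pT_p$.

The necessity of the four classes is well known (see \cite{boundary,LR}). It follows from the textbook facts that complete graphs, complete bipartite graphs
and walls (hexagonal grids, which have maximum degree 3) have unbounded tree-width, and that taking minors does not increase tree-width \cite{Diestel}.

\begin{lemma}\label{lem:necessary}
If a finite set $F$ defines a class of bounded tree-width, then $F$ contains a complete graph, a complete bipartite graph, a tripod and
the line graph of a tripod.
\end{lemma}

\begin{proof}
Let $\ell\ge 1$ bound the number of vertices of the graphs in $F$, and let $H$ be a wall with each edge subdivided $\ell$ times.
The wall is a minor of $H$. It is also a minor of the line graph $L(H)$, as one sees by contracting, for each vertex of the wall, the clique formed by the
edges of $H$ at that vertex. So, if $n$ and the wall are large enough, each of $K_n$, $K_{n,n}$, $H$ and $L(H)$ has an induced subgraph in $F$.

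In the first two cases this subgraph is complete and complete bipartite, respectively. A subgraph of $H$ with at most $\ell$ vertices, or with at most $\ell$ edges,
contains no cycle and no path between two vertices of degree 3. It is therefore a tripod, which settles the other two cases.
\end{proof}

\section{Main result}
\label{sec:main}

We begin with a lemma that makes small sets anticomplete. The coloring in its proof is that of Galvin, Rival and Sands \cite{GRS}.

\begin{lemma}\label{lem:ramsey}
For all positive integers $a,m,p$, there is an $n=n(a,m,p)$ with the following property. Let $G$ have no $K_{p,p}$-subgraph, and let
$A_{ij}$, $1\le i<j\le n$, be sets of at most $a$ vertices such that $A_{ij}$ and $A_{i'j'}$ are disjoint whenever $i<j<i'<j'$.
Then there is a set $I$ of $m$ indices such that $A_{ij}$ and $A_{i'j'}$ are anticomplete for all $i<j<i'<j'$ in $I$.
\end{lemma}

\begin{proof}
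Number the vertices within each set. Give a quadruple $i<j<i'<j'$ the color $0$ if $A_{ij}$ and $A_{i'j'}$ are anticomplete. Otherwise, give it a color $(x,y)$
such that the $x$-th vertex of $A_{ij}$ is adjacent to the $y$-th vertex of $A_{i'j'}$. There are at most $a^2+1$ colors, so for large $n$
Ramsey's Theorem yields a monochromatic set of $\max(m,4p)$ indices.

If its color is $0$, we are done. If its color is $(x,y)$, split its first $4p$ indices into $2p$ consecutive pairs. These pairs specify $2p$ disjoint sets.
The $x$-th vertices of the first $p$ sets and the $y$-th vertices of the last $p$ sets form a $K_{p,p}$-subgraph, a contradiction.
\end{proof}

The following consequence is also implicit in \cite{LR}.

\begin{lemma}\label{lem:hit}
For all positive integers $a,m,p$, there is an $h=h(a,m,p)$ with the following property. Let $G$ have no $K_{p,p}$-subgraph, and let $\mathcal A$ be a family of
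non-empty sets of at most $a$ vertices, no $m$ of which are pairwise anticomplete. Then some set of at most $h$ vertices meets every member of $\mathcal A$.
\end{lemma}

\begin{proof}
Let $n=n(a,2m,p)$. If $\mathcal A$ had pairwise disjoint members $A_1,\ldots,A_n$, then Lemma~\ref{lem:ramsey} with $A_{ij}=A_i$ would give
indices $i_1<\cdots<i_{2m}$ for which $A_{i_1},A_{i_3},\ldots,A_{i_{2m-1}}$ are pairwise anticomplete.
So a maximal subfamily of pairwise disjoint sets has fewer than $n$ members. Its union meets every member of $\mathcal A$, and we may take $h=an$.
\end{proof}

Now fix $p\ge 1$ and let $\mathcal G_p$ be the class of graphs that are $S_p$-free, are $T_p$-free and have no $K_{p,p}$-subgraph.
A {\it leg} of a connected set $C$ is an induced path on $p+1$ vertices, disjoint from $C$, in which one end has a neighbor in $C$ and no other vertex does.
The case analysis in the next proof is the familiar one for joining three vertices by a connected induced subgraph.

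\begin{lemma}\label{lem:legs}
There is a $c=c(p)$ such that, for every $G\in\mathcal G_p$ and every connected set $C$ in $G$, some set $Z(C)$ of at most $c$ vertices outside $C$ meets
every leg of $C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hit}, we can take $c=h(p+1,3,p)$ once we show that $C$ has no three pairwise anticomplete legs. Suppose $Q_1,Q_2,Q_3$ are such legs,
and let $z_i$ be the end of $Q_i$ that has no neighbor in $C$. Let $P$ be a shortest $z_1$-$z_2$-path in $G[Q_1\cup C\cup Q_2]$.
Let $P'$ be a shortest path in $G[Q_3\cup C]$ from $z_3$ to a vertex $y$ that has a neighbor on $P$.
Both paths are induced, $P$ contains $Q_1$ and $Q_2$, and $P'$ contains $Q_3$. By minimality, $P'$ is disjoint from $P$, and $y$ is its only vertex with a neighbor on $P$.

Let $u$ and $v$ be the first and the last neighbor of $y$ on $P$, starting from $z_1$. Each of them lies in $C$ or has a neighbor in $C$.
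Hence the subpath of $P$ from $z_1$ to $u$ contains $Q_1$, and the subpath from $v$ to $z_2$ contains $Q_2$.
Together with $P'$, these two subpaths induce a graph containing one of the following as an induced subgraph:
\begin{itemize}
\item an $S_p$ with center $u$, if $u=v$;
\item a $T_p$ with triangle $uvy$, if $u$ and $v$ are adjacent;
\item an $S_p$ with center $y$, if $u$ and $v$ are distinct and non-adjacent.
\end{itemize}
Each case contradicts $G\in\mathcal G_p$.
\end{proof}

We first apply Lemma~\ref{lem:legs} to single vertices.

\begin{lemma}\label{lem:few}
There is a $k=k(p)$ such that, if $G\in\mathcal G_p$ and no two vertices of $U\subseteq V(G)$ can be separated by deleting at most $k$ other vertices, then $|U|<k$.
\end{lemma}

\begin{proof}
Let $n=n(p+1,p+3,p)$ and $k=n(c+1)+n^2p$, and suppose $|U|\ge k$. Choose distinct vertices $v_1,\ldots,v_n\in U$ one after another, so that
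each $v_j$ avoids the sets $Z_i:=Z(\{v_i\})$ with $i<j$. Let $M=\{v_1,\ldots,v_n\}\cup Z_1\cup\cdots\cup Z_n$. We have
\begin{equation}\label{eq:short}
\mbox{every induced path that starts at $v_i$ and avoids $Z_i$ has at most $p+1$ vertices,}
\end{equation}
since otherwise the $p+1$ vertices following $v_i$ would form a leg of $\{v_i\}$ missed by $Z_i$.

For each pair $i<j$ in turn, delete from $G$ all vertices of $M$ and of the previously chosen paths, except $v_i$ and $v_j$, and let $P_{ij}$ be a shortest
$v_i$-$v_j$-path in the remaining graph. This path is induced and avoids $Z_1,\ldots,Z_i$, so it has at most $p+1$ vertices by (\ref{eq:short}).
Consequently, at most $k$ vertices are deleted at any step, and the next path always exists.

Paths with four distinct ends are disjoint. So Lemma~\ref{lem:ramsey} gives indices $i_1<\cdots<i_{p+3}$ such that the paths
$R_t:=P_{i_ti_{t+1}}$, $1\le t\le p+2$, are anticomplete whenever their subscripts differ by at least 2.
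Let $R$ be a shortest path from $v_{i_1}$ to $v_{i_{p+3}}$ in $G[R_1\cup\cdots\cup R_{p+2}]$. It starts in $R_1$ and ends in $R_{p+2}$, and
each of its edges advances the subscript by at most 1. Thus $R$ has at least $p+2$ vertices. But $R$ is induced and avoids $Z_{i_1}$, contrary to (\ref{eq:short}).
\end{proof}

Next, we apply Lemma~\ref{lem:legs} to a big component.

\begin{lemma}\label{lem:final}
Every graph in $\mathcal G_p$ has tree-width at most $3N$, where $N=(k+c)(k+1)^p$.
\end{lemma}

\begin{proof}
Suppose $G\in\mathcal G_p$ has larger tree-width. Then Lemma~\ref{lem:big} provides big components $B(X)$ for all $X$ with $|X|\le N$.
Let $U$ be the set of vertices $v$ that belong to $B(Y)$ for every set $Y$ of at most $k$ vertices other than $v$.
No two vertices of $U$ can be separated by deleting at most $k$ other vertices, so $|U|<k$ by Lemma~\ref{lem:few}.
For each $v\notin U$, fix a set $Y_v$ of at most $k$ vertices with $v\notin Y_v\cup B(Y_v)$. Then $v$ has no neighbor in $B(Y_v)$.

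Among all sets $X\supseteq U$ with $|X|<k+c$, choose one for which $B(X)$ has the fewest vertices. Let $X_0$ be obtained from $X$ by adding a vertex of $B(X)$,
and for $0\le i<p$ let
\[
X_{i+1}=X_i\cup\bigcup_{v\in X_i\setminus U}Y_v .
\]
Since $|X_i|\le (k+c)(k+1)^i\le N$, the components $B(X_0)\supseteq B(X_1)\supseteq\cdots\supseteq B(X_p)$ are defined. Also, $|B(X_0)|<|B(X)|$ by (\ref{eq:mono}).

\begin{claim}\label{claim:step}
If a vertex $v\notin U$ has a neighbor in $B(X_{i+1})$, then $v\in B(X_i)$.
\end{claim}

\begin{proof}
If $v\in X_i$, then $Y_v\subseteq X_{i+1}$, so the neighbor lies in $B(Y_v)$ by (\ref{eq:mono}), which is impossible.
Hence $v$ is a vertex of $G-X_i$ with a neighbor in the component $B(X_i)$.
\end{proof}

Let $C=B(X_p)$ and $D=B(U\cup Z(C))$. As $C$ avoids both $U$ and $Z(C)$, we have $C\subseteq D$ by (\ref{eq:mono}).
The set $U\cup Z(C)$ was a candidate for $X$, so $|D|\ge |B(X)|>|B(X_0)|$.
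Therefore, $G[D]$ contains a path from $C$ to a vertex outside $B(X_0)$. Let $w_0w_1\ldots w_\ell$ be a shortest such path, with $w_0\in C$.

This path avoids $U$, so Claim~\ref{claim:step} gives $w_i\in B(X_{p-i})\subseteq B(X_0)$ for all $i\le\min(\ell,p)$. It follows that $\ell>p$.
By the minimality of the path, $w_1\ldots w_{p+1}$ is a leg of $C$. This leg lies in $D$ and hence avoids $Z(C)$, a contradiction.
\end{proof}

It remains to allow disconnected forbidden graphs, which is done by deleting a few vertices, as in \cite{LR}.

\begin{theorem}\label{thm:main}
Let $F$ be a finite set of graphs. The class of graphs with no induced subgraph in $F$ has bounded tree-width if and only if $F$ contains a complete graph,
a complete bipartite graph, a tripod and the line graph of a tripod.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:necessary}. For sufficiency, choose $p$ so large that every graph $G$ in the class is $pS_p$-free, is $pT_p$-free and has no $K_{p,p}$-subgraph.
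The last condition can be met by Ramsey's Theorem: since a complete graph is forbidden, both sides of a large $K_{p,p}$-subgraph contain large independent sets,
and these would induce a graph containing the forbidden complete bipartite graph.

No $p$ induced copies of $S_p$ in $G$ are pairwise anticomplete, and the same holds for $T_p$. By Lemma~\ref{lem:hit}, some set $Z$ of at most $2h(3p+1,p,p)$
vertices meets all induced copies of both graphs. Then $G-Z\in\mathcal G_p$, and Lemma~\ref{lem:final} gives a tree decomposition of $G-Z$ of width at most $3N$.
Adding $Z$ to every bag shows that $G$ has tree-width at most $3N+2h(3p+1,p,p)$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Lemmas~\ref{lem:few} and~\ref{lem:final} use the exclusion of $S_p$ and $T_p$ only through the conclusion of Lemma~\ref{lem:legs}.
That conclusion holds, with $c=h(p+1,m,p)$, as soon as there is no $K_{p,p}$-subgraph and no connected set has $m$ pairwise anticomplete legs.
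So the same proof shows that graphs with no $K_{p,p}$-subgraph and sufficiently large tree-width contain any given subdivided star as an induced minor.
This fact can also be derived from \cite{AACHS}.

The proof is not designed to give good bounds, since the constants come from Ramsey's Theorem for quadruples.
When the other three forbidden graphs are fixed, the bound on the tree-independence number in \cite{HS} makes the tree-width polynomial in the clique number,
and our argument does not recover this. In the setting of \cite{HS}, separators have bounded independence number but may have many vertices,
so the union defining $X_{i+1}$ is no longer under control.

\begin{problem}
Can the proof of Lemma~\ref{lem:final} be adapted to give a short proof that graphs with no induced $K_{p,p}$, $S_p$ or $T_p$ have bounded tree-independence number?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AACHS}
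T. Abrishami, B. Alecu, M. Chudnovsky, S. Hajebi, S. Spirkl, Induced subgraphs and tree decompositions VII. Basic obstructions in $H$-free graphs,
{\it J. Combin. Theory Ser. B} 164 (2024) 443--472.

\bibitem{chordality}
H.L. Bodlaender, D.M. Thilikos, Treewidth for graphs with small chordality, {\it Discrete Appl. Math.} 79 (1997) 45--61.

\bibitem{Diestel}
R. Diestel, {\it Graph Theory}, 5th edition, Springer, 2017.

\bibitem{GRS}
F. Galvin, I. Rival, B. Sands, A Ramsey-type theorem for traceable graphs, {\it J. Combin. Theory Ser. B} 33 (1982) 7--16.

\bibitem{HS}
S. Hajebi, S. Spirkl, Tree-alpha and excluding finitely many graphs, arXiv:2605.01223 (2026).

\bibitem{Hick}
R. Hickingbotham, Induced subgraphs and path decompositions, arXiv:2206.15054 (2022).

\bibitem{Korhonen}
T. Korhonen, Grid induced minor theorem for graphs of small degree, {\it J. Combin. Theory Ser. B} 160 (2023) 206--214.

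\bibitem{boundary}
V. Lozin, Boundary classes of planar graphs, {\it Combin. Probab. Comput.} 17 (2008) 287--295.

\bibitem{degree}
V. Lozin, D. Rautenbach, On the band-, tree-, and clique-width of graphs with bounded vertex degree, {\it SIAM J. Discrete Math.} 18 (2004) 195--206.

\bibitem{LR}
V. Lozin, I. Razgon, Tree-width dichotomy, {\it European J. Combin.} 103 (2022) 103517.

\bibitem{Ramsey}
F.P. Ramsey, On a problem of formal logic, {\it Proc. London Math. Soc.} 30 (1930) 264--286.

\bibitem{Reed}
B.A. Reed, Tree width and tangles: a new connectivity measure and some applications, in {\it Surveys in Combinatorics, 1997}, Cambridge University Press, 1997, 87--162.

\bibitem{absence}
D. Wei{\ss}auer, In absence of long chordless cycles, large tree-width becomes a local phenomenon, {\it J. Combin. Theory Ser. B} 139 (2019) 342--352.

\bibitem{block}
D. Wei{\ss}auer, On the block number of graphs, {\it SIAM J. Discrete Math.} 33 (2019) 346--357.

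\end{thebibliography}

\end{document}
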